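\documentclass[11pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
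\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A note on descent of stability conditions]{A note on descent of stability conditions\\ to symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cheng's theorem that every $\fS_n$-invariant stability condition on the $n$-th power of an elliptic curve descends to the symmetric product. The main step is the vanishing of a trace, which follows from Serre duality on the curve. The same argument gives Li's descent to projective space.
\end{abstract}

\maketitle

Li's construction \cite{Li26} of stability conditions on smooth projective varieties starts from a power $C^n$ of an elliptic curve $C$. Its hardest step \cite[Theorem~6.3]{Li26} is the passage from $C^n$ to the finite quotient $\PP^n$. That step combines two theorems of Polishchuk, a criterion for inducing t-structures and the $\mathrm{Pic}^0$-invariance of stability conditions \cite[Theorems~2.1.2 and~3.5.1]{Pol07}, with a filtration built from double Schubert polynomials. Another proof of its geometric part is given in an appendix to \cite{LLL26}.

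Cheng \cite{Che26} found a second route, through the symmetric product $\Sym^n C$, whose Albanese fibers are projective spaces. Let $\pi\colon [C^n/\fS_n]\to \Sym^n C$ be the coarse moduli map. An $\fS_n$-invariant stability condition $\sigma$ on $\Db(C^n)$ is regarded as one on $\Db([C^n/\fS_n])$ in the usual way \cite{Pol07,MMS09}: the central charge is computed on the underlying complex, and an equivariant object is semistable of phase $\phi$ exactly when its underlying complex is. With this convention, the main result of \cite{Che26} reads as follows; see Definition~\ref{def:restrict} for the terminology.

\begin{theorem}[{\cite[Theorem~1]{Che26}}]\label{thm:main}
For every $\fS_n$-invariant stability condition $\sigma$ on $\Db(C^n)$, the corresponding stability condition on $\Db([C^n/\fS_n])$ restricts to the subcategory $\pi^*\Db(\Sym^n C)$.
\end{theorem}

Cheng's proof first restricts $\sigma$ to the diagonals $\{x_i=x_j\}$ by means of \cite[Theorem~1.7]{Che25}, which rests on the theory of sheaves of t-structures \cite{AP06}. It then checks Polishchuk's criterion, using a semiorthogonal decomposition and Grothendieck duality on a quotient stack.

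The proof in this note needs none of these results. Let $\cA\to\cF\to\cB$ be the last step of the Harder--Narasimhan (HN) filtration of an object pulled back from $\Sym^n C$. On a diagonal, $\cF$ has no anti-invariant part, so the connecting morphism $\cB\to\cA[1]$ is invertible on anti-invariant parts. Its inverse is an idempotent in one fiber of a bundle of non-unital algebras on $C$. By Serre duality the trace on this bundle is zero, so the idempotent is zero. This means that $\cA$ and $\cB$ are pulled back from $\Sym^n C$ too.

\begin{remark}
Two ideas are taken from \cite{Che26}: to view a diagonal as a fiber of $x_i-x_j\colon C^n\to C$, and to test descent one transposition at a time. In particular, Lemma~\ref{lem:descent} is a variant of \cite[Lemma~6]{Che26} and of Kempf's descent criterion for complexes \cite[Theorem~1.3]{Nev08}; we prove it directly. The new ingredient is Lemma~\ref{lem:trace}. Detecting idempotents by their traces is classical, and the use of Serre duality and a canonical form to constrain a connecting morphism is in the spirit of Kawatani and Okawa \cite{KO15}.
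\end{remark}

We work over $\CC$. We write $\Db$ for the bounded derived category of coherent sheaves, and follow \cite[Appendix~A]{BMS16} for stability conditions. Functors applied to complexes are derived, including restriction to a subvariety. For a variety $X$, the symbol $\Hom_X$ always refers to the non-equivariant category $\Db(X)$.

\section*{Proof of Theorem~\ref{thm:main}}

We begin by recalling what has to be shown.

\begin{definition}\label{def:restrict}
A stability condition $(\cP,Z)$ on $\cD$ \emph{restricts} to a strictly full triangulated subcategory $\cD'\subset\cD$ if the subcategories $\cP(\phi)\cap\cD'$ and the composite $K(\cD')\to K(\cD)\xrightarrow{Z}\CC$ form a stability condition on $\cD'$. The lattice is taken to be the image of $K(\cD')$ in the original one.
\end{definition}

All axioms other than the existence of HN filtrations are inherited from $\cD$, the support property included. So it is enough to show that the HN filtration of an object of $\cD'$ lies in $\cD'$.

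The key lemma involves neither a group action nor a stability condition.

\begin{lemma}\label{lem:trace}
Let $f\colon X\to C$ be a smooth projective morphism to an elliptic curve, and let $D=f^{-1}(0)$. Let $\partial\colon\cB\to\cA[1]$ be a morphism in $\Db(X)$, and assume that
\begin{equation}\label{eq:vanishing}
\Hom_X(\cA[1],\cB)=\Hom_X(\cA,\cB)=0 .
\end{equation}
If $u\colon \cA[1]|_D\to\cB|_D$ satisfies $u\circ\partial|_D\circ u=u$, then $u=0$.
\end{lemma}

\begin{proof}
Let $\cV^k$ be the $k$-th cohomology sheaf of $f_*\sHom(\cA[1],\cB)\in\Db(C)$. As $C$ is a curve, for each open $U\subset C$ the hypercohomology spectral sequence reduces to exact sequences
\begin{equation}\label{eq:leray}
0\to H^1(U,\cV^{k-1})\to \Hom_{f^{-1}(U)}(\cA[1],\cB[k])\to H^0(U,\cV^k)\to 0 .
\end{equation}
For $U=C$ and $k=0,1$ the middle term vanishes by \eqref{eq:vanishing}, so
\[
H^0(C,\cV^0)=H^1(C,\cV^0)=H^0(C,\cV^1)=0 .
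\]
Having no sections, $\cV^0$ and $\cV^1$ have no torsion, and are therefore vector bundles.

For affine $U$, the sequence \eqref{eq:leray} identifies $\cV^k(U)$ with $\Hom_{f^{-1}(U)}(\cA[1],\cB[k])$. Hence a local section $v$ of $\cV^0$ defines a local $\cO_C$-linear endomorphism $L_v\colon w\mapsto v\circ\partial\circ w$ of $\cV^0$, and $v\mapsto\tr L_v$ is a morphism of vector bundles $\cV^0\to\cO_C$. Since $\omega_C\simeq\cO_C$, Serre duality gives
\[
\Hom_C(\cV^0,\cO_C)\simeq H^1(C,\cV^0)^\vee=0 .
\]
Thus $\tr L_v=0$ for every local section $v$.

Now take an affine neighborhood $U$ of $0$ on which the ideal of $0$ has a generator $t$, and let $\delta$ be the inclusion of $D$. Applying $\Hom_{f^{-1}(U)}(\cA[1],-)$ to the triangle $\cB\xrightarrow{t}\cB\to\delta_*\delta^*\cB$ gives an exact sequence
\[
\cV^0(U)\xrightarrow{\ t\ }\cV^0(U)\xrightarrow{\,v\mapsto v|_D\,}\Hom_D(\cA[1]|_D,\cB|_D)\longrightarrow\cV^1(U)\xrightarrow{\ t\ }\cV^1(U).
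\]
The last arrow is injective, so restriction to $D$ identifies the fiber of $\cV^0$ at $0$ with the middle term. Choose $v\in\cV^0(U)$ with $v|_D=u$. On this fiber, $L_v$ acts by $w\mapsto u\circ\partial|_D\circ w$. By the hypothesis on $u$, this operator is a projection and its image contains $u$. The rank of a projection equals its trace, which here is zero. Hence $u=0$.
\end{proof}

Next we set up the descent criterion. Put $G=\fS_n$, and say that an object of $\Db([C^n/G])$ \emph{descends} if it lies in the essential image of $\pi^*$. The functor $\pi_*$ takes the $G$-invariants of the direct image under the finite map $C^n\to C^n/G$, so it is exact on sheaves. By the projection formula, the unit $\mathrm{id}\to\pi_*\pi^*$ is an isomorphism. In particular $\pi^*$ is fully faithful, and the objects that descend form a triangulated subcategory.

The fixed locus $D_s$ of a transposition $s=(i\ j)$ is the fiber over $0$ of the smooth morphism
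\[
f_s\colon C^n\to C,\qquad x\mapsto x_i-x_j .
\]
As $s$ acts trivially on $D_s$, an $\langle s\rangle$-equivariant sheaf on $D_s$ is the sum of its $(+1)$- and $(-1)$-eigensheaves. This gives a functorial splitting
\[
\cE|_{D_s}=\cE_s^+\oplus\cE_s^-,\qquad \cE\in\Db([C^n/G]),
\]
where $\cE\mapsto\cE_s^\pm$ are triangulated functors to $\Db(D_s)$.

\begin{lemma}\label{lem:descent}
An object $\cE\in\Db([C^n/G])$ descends if and only if $\cE_s^-=0$ for every transposition $s$.
\end{lemma}

\begin{proof}
Since $C^n/G$ is smooth and projective, any object of $\Db(C^n/G)$ is represented by a bounded complex of vector bundles, and $s$ acts trivially on their pullbacks to $D_s$. So the condition is necessary.

Conversely, assume the condition, and let $\cK$ be the cone of the counit $\pi^*\pi_*\cE\to\cE$. Then $\pi_*\cK=0$, and $\cK_s^-=0$ for all $s$. Suppose that $\cK\neq0$. Let $\cH$ be its top nonzero cohomology sheaf, and $x$ a closed point in the support of $\cH$. The ordinary fiber $\cH(x)=\cH/\mathfrak m_x\cH$ is nonzero, and it is the top cohomology of $\cK|_x$. A transposition $s$ fixing $x$ acts trivially on it, because $x\in D_s$ and $\cK_s^-=0$. Such transpositions generate the stabilizer $G_x$, which consists of the permutations of equal coordinates. Therefore
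\[
\Bigl(\bigoplus_{y\in Gx}\cH(y)\Bigr)^{G}\simeq\cH(x)^{G_x}=\cH(x)\neq0 .
\]
So $\pi_*$ does not kill the quotient $\bigoplus_{y\in Gx}\cH(y)$ of $\cH$. As $\pi_*$ is exact, this contradicts $\pi_*\cK=0$. Hence $\cK=0$ and $\cE\simeq\pi^*\pi_*\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cF\neq0$ be an object that descends, and let
\[
\cA\longrightarrow\cF\longrightarrow\cB\xrightarrow{\ \partial\ }\cA[1]
\]
be the last triangle of its HN filtration in $\Db([C^n/G])$. On $C^n$, the complex $\cB$ is $\sigma$-semistable, and $\cA$ is zero or an iterated extension of $\sigma$-semistable complexes of larger phase. Hence \eqref{eq:vanishing} holds with $X=C^n$.

Fix a transposition $s$ and write $\partial|_{D_s}=\partial_s^+\oplus\partial_s^-$. Since $\cF_s^-=0$ by Lemma~\ref{lem:descent}, the morphism $\partial_s^-\colon\cB_s^-\to\cA_s^-[1]$ is invertible. Then
\[
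u\coloneqq 0\oplus(\partial_s^-)^{-1}\colon\ \cA_s^+[1]\oplus\cA_s^-[1]\longrightarrow\cB_s^+\oplus\cB_s^-
\]
satisfies $u\circ\partial|_{D_s}\circ u=u$. Lemma~\ref{lem:trace}, applied to $f_s$, gives $u=0$, that is, $\cA_s^-=\cB_s^-=0$. As $s$ was arbitrary, $\cA$ and $\cB$ descend by Lemma~\ref{lem:descent}. By induction on the number of HN factors, all terms and all factors of the HN filtration of $\cF$ descend.
\end{proof}

\begin{remark}
The proof uses only two properties of the action of $G$ on $C^n$. The quotient is smooth, and every stabilizer is generated by involutions $s$ whose fixed locus is the zero fiber of a smooth morphism $f_s\colon C^n\to C$.

Both hold for the group $G=(\ZZ/2\ZZ)^n\rtimes\fS_n$ of signed permutations. The quotient is $\Sym^n\PP^1\simeq\PP^n$. In place of the transpositions, take the involutions $x_i\mapsto-x_i$ and $(x_i,x_j)\mapsto\pm(x_j,x_i)$, with $f_s=2x_i$ and $f_s=x_i\mp x_j$ respectively. This set is closed under conjugation. To compute $G_x$ we may therefore move $x$ in its orbit, and assume that any two coordinates which agree up to sign are equal. Then $G_x$ is generated by the transpositions of equal coordinates and the sign changes of $2$-torsion coordinates.

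Consequently, every $(\ZZ/2\ZZ)^n\rtimes\fS_n$-invariant stability condition on $\Db(C^n)$ induces one on $\Db(\PP^n)$, whose semistable objects are those with semistable pullback to $C^n$. For Li's family, this is the descent assertion of \cite[Theorem~6.3]{Li26}, obtained here without passing to an Albanese fiber.
\end{remark}

\end{document}
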